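\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\OO{\mathcal{O}}
\newcommand\II{\mathcal{I}}
\newcommand\FF{\mathcal{F}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fy{\mathfrak{y}}
\newcommand\ee{\mathbf{e}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
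\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\dv}{div}
\newcommand{\bm}{\mathbf B_-}
\newcommand{\bp}{\mathbf B_+}
\newcommand{\okbd}{\Delta_{Y_\bullet}}
\newcommand{\oklim}{\Delta^{\lim}_{Y_\bullet}}

\begin{document}

\title[Asymptotic base loci and Okounkov bodies]{Asymptotic base loci and Okounkov bodies\\ via Serre vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Hyun, Park and Won showed that the shape of an Okounkov body near the origin decides whether the center of the flag lies in the restricted or the augmented base locus, and that it bounds the moving Seshadri constant there. We give elementary proofs of these theorems for all pseudoeffective $\R$-divisors and all admissible flags. Earlier proofs of the criterion for the augmented base locus rest on a deep continuity theorem of Ein, Lazarsfeld, Musta\c{t}\u{a}, Nakamaye and Popa. We prove what is needed directly, by differentiating sections, a pigeonhole argument, and Serre vanishing.
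\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Okounkov bodies, developed by Lazarsfeld--Musta\c{t}\u{a} (\cite{LM}) and Kaveh--Khovanskii (\cite{KK}), turn questions on linear series into questions on convex sets. Let $X$ be a smooth complex projective variety of dimension $n$. A pseudoeffective $\R$-divisor $D$ on $X$ and an admissible flag $Y_\bullet$ centered at a point $x$ determine the limiting Okounkov body $\oklim(D)\subseteq\R^n_{\geq0}$. Choi, Hyun, Park and Won (\cite{CHPW}) read the local positivity of $D$ at $x$ from the part of this body near the origin. The purpose of this paper is to give simpler proofs of their main results, in the same generality. We keep their lettering.

The first result concerns the restricted base locus $\bm(D)$.

\begin{theoremalpha}[=Theorem \ref{thm-minus}]\label{A}
For a pseudoeffective $\R$-divisor $D$ and a point $x\in X$, these conditions are equivalent.
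\begin{enumerate}
\item $x\notin\bm(D)$.
\item $0\in\oklim(D)$ for every admissible flag $Y_\bullet$ centered at $x$.
\item $0\in\oklim(D)$ for at least one such flag.
\end{enumerate}
\end{theoremalpha}

\begin{corollaryalpha}\label{B}
An $\R$-divisor $D$ is nef if and only if $0\in\oklim(D)$ for every admissible flag. It suffices to test one flag at each point of $X$.
\end{corollaryalpha}

The central result concerns the augmented base locus $\bp(D)$. For $\lambda>0$ put
$$
\blacktriangle_\lambda:=\{a\in\R^n_{\geq0}\mid a_1+\cdots+a_n\leq\lambda\}.
$$
These simplices form a basis of neighborhoods of the origin in $\R^n_{\geq0}$.

\begin{theoremalpha}[=Theorem \ref{thm-plus}]\label{C}
For a pseudoeffective $\R$-divisor $D$ and a point $x\in X$, these conditions are equivalent.
\begin{enumerate}
\item $x\notin\bp(D)$.
\item For every admissible flag $Y_\bullet$ centered at $x$, there is $\lambda>0$ with $\blacktriangle_\lambda\subseteq\oklim(D)$.
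\item For at least one such flag, there is $\lambda>0$ with $\blacktriangle_\lambda\subseteq\oklim(D)$.
\end{enumerate}
\end{theoremalpha}

\begin{corollaryalpha}\label{D}
An $\R$-divisor $D$ is ample if and only if, for every admissible flag, $\oklim(D)$ contains some $\blacktriangle_\lambda$. It suffices to test one flag at each point of $X$.
\end{corollaryalpha}

The last result is quantitative. Let $\ee_1,\dots,\ee_n$ be the standard basis of $\R^n$. If $0\in\oklim(D)$, let $\lambda_i(D;x,Y_\bullet)$ be the largest $t$ with $t\ee_i\in\oklim(D)$; otherwise let it be $0$. Write $\lambda_{\min}(D;x,Y_\bullet)$ for the least of these $n$ numbers.

\begin{theoremalpha}[=Theorem \ref{thm-ses}]\label{E}
The moving Seshadri constant of a pseudoeffective $\R$-divisor $D$ at $x$ satisfies
$$
\sup_{Y_\bullet}\lambda_{\min}(D;x,Y_\bullet)\leq\eps(\|D\|;x)\leq\inf_{Y_\bullet}\lambda_n(D;x,Y_\bullet),
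$$
with $Y_\bullet$ ranging over the admissible flags centered at $x$.
\end{theoremalpha}

The hard implication is $(3)\Rightarrow(1)$ in Theorem \ref{C}. Its proof in \cite{CHPW} combines a slice theorem for Okounkov bodies, a form of Fujita approximation, and divisorial Zariski decompositions. K\"uronya and Lozovanu proved Theorem \ref{A} for big divisors, and Theorem \ref{C} when $Y_1$ is ample (\cite{KL1}); they treated infinitesimal flags in \cite{KL2}. The simplest proof of Theorem \ref{C} known to us is that of Park and Shin (\cite{PS}). It compares ordinary and infinitesimal bodies, using the volume and slice formulas of \cite{LM} and theorems of Fulger--Koll\'ar--Lehmann. Each of \cite{CHPW}, \cite{KL2} and \cite{PS} also invokes the continuity of moving Seshadri constants (\cite[Theorem 6.2]{ELMNP}). That result depends on the main theorem of \cite{ELMNP}: restricted volumes along a component of $\bp(D)$ tend to zero as the divisor tends to $D$. Its proof is long and uses multiplier ideals and a generalized Fujita approximation. Boucksom, Cacciola and Lopez (\cite{BCL}) found a short proof that the restricted volume of a line bundle itself vanishes along such a component, but it does not give the limit statement.

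Our proof uses none of these results. It has two parts. First, differentiation shows that lattice points of a dilated Okounkov body, even those on the boundary, become values of sections after a small ample perturbation (Proposition \ref{prop-values}). Theorem \ref{A} follows at once, and a simplex at the origin yields separation of jets. A reader who grants the main theorem of \cite{ELMNP} then obtains Theorem \ref{C} in a few lines. Since that theorem holds the real difficulty, the second part proves it (Theorem \ref{thm-key}). The tools are a lemma of linear algebra, the binomial formula, and Serre vanishing. Resolution of singularities enters only in Theorem \ref{E}, where the invariant is defined through smooth models.

Several of the ideas are borrowed. Lowering multiplicities by differential operators with an ample twist is a technique of Ein--Lazarsfeld--Nakamaye (\cite{ELN}). The inequality $\mult_x\leq\sum\nu_i$ is in \cite{KL1}, and the link between Okounkov bodies and jets appears in \cite{I}, \cite{KL2} and \cite{PS}. Theorem \ref{thm-key} is proved by finding a divisor slightly less positive than $D$ that vanishes too little along the given component. This plan comes from \cite{N2} and \cite{ELMNP}. Lifting sections from a thickening of the component is familiar from the nef case (\cite{N1}, \cite[Section 10.3]{PAG}). What we believe to be new is Proposition \ref{prop-values}, and the construction of that divisor by means of Lemmas \ref{lem-pigeon} and \ref{lem-divide}.

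Section \ref{sec-prelim} fixes notation and lists the standard facts that we use. Section \ref{sec-ok} recalls Okounkov bodies and proves Proposition \ref{prop-values}. Sections \ref{sec-minus}, \ref{sec-plus} and \ref{sec-ses} contain the proofs of Theorems \ref{A}, \ref{C} and \ref{E}, respectively.

\section{Preliminaries}\label{sec-prelim}

From now on $X$ is a smooth complex projective variety of dimension $n\geq1$, and \emph{divisor} means $\R$-divisor. We write $H^0(M)$ for $H^0(X,\OO_X(M))$, and $|D|_\R$ for the set of effective divisors $\R$-linearly equivalent to $D$. If $A$ is ample, then $|A|_\R$ has a member missing any given point. If $A$ is also rational, this member can be taken $\Q$-linearly equivalent to $A$. A section of a line bundle \emph{lies in} an ideal sheaf if its local expressions do.

\subsection{Asymptotic base loci}
The stable base locus $\SB(L)$ of a $\Q$-divisor $L$ is the set $\Bs|mL|$ for sufficiently divisible $m$. For a divisor $D$ one sets
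$$
\bm(D):=\bigcup_{L-D\text{ ample}}\SB(L),\qquad \bp(D):=\bigcap_{D-G\text{ ample}}\SB(G),
$$
where $L$ and $G$ are $\Q$-divisors. The closed sets in the intersection form a directed family, so one of them equals $\bp(D)$. Both loci are unchanged when $D$ is multiplied by a positive integer. The divisor $D$ is nef, ample or big exactly when $\bm(D)=\emptyset$, $\bp(D)=\emptyset$ or $\bp(D)\neq X$, respectively (see \cite[Section 1]{ELMNP0}).

\subsection{Three standard facts}
\begin{enumerate}
\item[(S)] Let $\fc\neq0$ be an ideal sheaf, and let $P,H$ be $\Z$-divisors with $\fc(P)$ globally generated and $H$ ample. Then $H^1(X,\fc^j(jP+jH))=0$ for $j\gg0$.
\item[(U)] If the zero scheme of $k$ sections of line bundles on $X$ has codimension $k$, then it has no embedded points.
\item[(V)] The volume $\vol(L)=\limsup_m n!\,h^0(mL)/m^n$ extends to a continuous function on $N^1(X)_\R$ that vanishes outside the big cone.
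\end{enumerate}
Fact (S) is Serre vanishing on the blow-up of $\fc$, where the pullback of $P+H$ minus the exceptional divisor is ample; see \cite[Lemma 5.4.24]{PAG}. Fact (U) is Macaulay's unmixedness theorem. For (V), see \cite[Section 2.2.C]{PAG}.

\subsection{Moving Seshadri constants}\label{sub-ses}
For a nef divisor $P$, the Seshadri constant $\eps(P;x)$ is the infimum of $P\cdot C/\mult_xC$ over the irreducible curves $C$ through $x$. If $x\in\bp(D)$, one puts $\eps(\|D\|;x):=0$. Otherwise
$$
\eps(\|D\|;x):=\sup_{\pi^*D=A+E}\eps(A;\tilde x).
$$
Here $\pi:\widetilde X\to X$ is a birational morphism from a smooth projective variety that is an isomorphism over a neighborhood of $x$, and $\tilde x=\pi^{-1}(x)$. The divisor $A$ is ample, and $E$ is effective and misses $\tilde x$.

A $\Z$-divisor $P$ \emph{separates $k$-jets} at $x$ if $H^0(P)\to\OO_X(P)\otimes\OO_X/\fm_x^{k+1}$ is surjective. If $P$ is also nef, then $\eps(P;x)\geq k$. Indeed, given $C$, take a linear form that is not identically zero on the tangent cone of $C$. A section whose leading term is the $k$-th power of this form does not vanish identically on $C$, so $P\cdot C\geq k\mult_xC$.

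\section{Okounkov bodies and differentiation of sections}\label{sec-ok}

An \emph{admissible flag} centered at $x$ is a chain $X=Y_0\supseteq\cdots\supseteq Y_n=\{x\}$ of irreducible subvarieties, with $Y_i$ of codimension $i$ and smooth at $x$. Fix such a flag. Choose a regular system of parameters $t_1,\dots,t_n\in\OO_{X,x}$ with $Y_i=\{t_1=\cdots=t_i=0\}$ near $x$. The value $\nu(s)=(\nu_1(s),\dots,\nu_n(s))$ of a nonzero section $s$ of a line bundle is the lexicographically smallest exponent in its Taylor series at $x$. Since $\nu(ss')=\nu(s)+\nu(s')$, the function $\nu$ extends linearly to effective divisors.

For big $D$, the \emph{Okounkov body} $\okbd(D)$ is the closure of the convex set $\nu(|D|_\R)$. For pseudoeffective $D$ and ample $A$, one sets
$$
\oklim(D):=\bigcap_{\eta>0}\okbd(D+\eta A).
$$
Adding an ample divisor can only enlarge an Okounkov body. Hence $\oklim(D)$ is independent of $A$, and it contains $\okbd(D)$ when $D$ is big. (The two are then equal by \cite[Theorem B]{LM}, but our proofs do not need this.) If $D$ is not pseudoeffective, $\oklim(D)$ is empty by convention.

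\begin{lemma}\label{lem-diff}
Let $H$ be a sufficiently large multiple of an ample $\Z$-divisor. There are $h_0,\dots,h_n\in H^0(H)$ with $\nu(h_0)=0$ and $\nu(h_i)=\ee_i$ for $i\geq1$. Moreover, for every $\Z$-divisor $M$ there are linear maps $\nabla_1,\dots,\nabla_n:H^0(M)\to H^0(M+H)$ with the following properties for $s\neq0$.
\begin{enumerate}
\item If $\nu_i(s)>0$, then $\nu(\nabla_is)=\nu(s)-\ee_i$.
\item If $V$ is an irreducible subvariety through $x$ and $\ord_Vs>0$, then $\ord_V\nabla_is=\ord_Vs-1$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $H$ we have $H^1(X,\OO_X(H))=0$. We can also find $h_0\in H^0(H)$ with $h_0(x)\neq0$ that clears the poles of all $t_i$ and $\partial/\partial t_i$. Then $h_i:=h_0t_i$ is a global section of $\OO_X(H)$, and $\xi_i:=h_0\,\partial/\partial t_i$ is a global section of $T_X(H)$.

Fix $i$. On an affine cover, write sections of $M$ as families $(s_a)$ with $s_a=g_{ab}s_b$. The cocycle $\xi_i(g_{ab})/g_{ab}$ takes values in $\OO_X(H)$, so it is a coboundary $\gamma_b-\gamma_a$. The expressions $\xi_i(s_a)+\gamma_as_a$ therefore glue to a section $\nabla_is$ of $M+H$. Near $x$ it has the form
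$$
\nabla_is=(\text{unit})\cdot\partial s/\partial t_i+(\text{regular function})\cdot s.
$$
Comparing lowest monomials at $x$ gives (1). For (2), compute multiplicities at a general point of $V$, where some partial derivative lowers the multiplicity of $s$ by exactly one.
\end{proof}

\begin{proposition}\label{prop-values}
Let $D$ be pseudoeffective, $K\subseteq\oklim(D)$ a compact set, and $L$ a $\Q$-divisor with $L-D$ ample. For sufficiently divisible $m$, every point of $mK\cap\Z^n$ is the value of a section of $mL$.
\end{proposition}

\begin{proof}
Take $H$ as in Lemma \ref{lem-diff}, and a rational $\eta>0$ with $L-D-2\eta H$ ample. Put $L':=L-\eta H$, and write $|\cdot|$ for the $\ell^1$-norm on $\R^n$.

Given $a\in K$, there is $E\in|D+\eta H|_\R$ with $|\nu(E)-a|<\eta$. Move the coefficients of $E$ slightly to get an effective $\Q$-divisor $E'$ such that $|\nu(E')-a|<\eta$ and $L'-E'$ is ample. Adding a divisor that misses $x$, we see that $\nu(E')=\nu(s)/k$ for a section $s$ of some multiple $kL'$. By compactness, finitely many such sections serve for all $a\in K$.

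Now let $m$ be sufficiently divisible and $a\in mK\cap\Z^n$. A power of one of these sections is an $s\in H^0(mL')$ with $|\nu(s)-a|<\eta m$. Applying $\nabla_i$ lowers the $i$-th coordinate of the value by one, provided it is positive, and multiplying by $h_i$ raises it by one. So we reach the value $a$ in fewer than $\eta m$ steps, each of which adds $H$ to the divisor. Multiplying by a power of $h_0$ gives a section of $mL'+\eta mH=mL$ with value $a$.
\end{proof}

\begin{corollary}\label{cor-jets}
Suppose that $\blacktriangle_\lambda\subseteq\oklim(D)$, and let $L$ be a $\Q$-divisor with $L-D$ ample. Then $mL$ separates $\lfloor\lambda m\rfloor$-jets at $x$ for sufficiently divisible $m$.
\end{corollary}

\begin{proof}
Put $k=\lfloor\lambda m\rfloor$. For each $a\in\Z^n_{\geq0}$ with $|a|\leq k$, choose $s_a\in H^0(mL)$ of value $a$. A nontrivial linear combination of the $s_a$ has one of these values, so it does not lie in $\fm_x^{k+1}$. The $k$-jets of the $s_a$ are thus independent, and their number is $\dim\OO_X/\fm_x^{k+1}$.
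\end{proof}

\section{Restricted base loci via differentiation}\label{sec-minus}

Theorem \ref{A} amounts to the following statement for a single arbitrary flag.

\begin{theorem}\label{thm-minus}
Let $D$ be pseudoeffective and let $Y_\bullet$ be centered at $x$. Then $x\notin\bm(D)$ if and only if $0\in\oklim(D)$.
\end{theorem}

\begin{proof}
Suppose that $0\in\oklim(D)$. Proposition \ref{prop-values} with $K=\{0\}$ gives $x\notin\SB(L)$ for every $\Q$-divisor $L$ with $L-D$ ample. So $x\notin\bm(D)$.

Conversely, suppose that $x\notin\bm(D)$, and let $A$ be ample. Choose a $\Q$-divisor $L$ with $L-D$ and $D+A-L$ ample. Both $|L|_\R$ and $|D+A-L|_\R$ have members missing $x$. Their sum shows that $0\in\okbd(D+A)$.
\end{proof}

Corollary \ref{B} follows by letting $x$ vary. If $D$ is not pseudoeffective, then it is not nef and all its bodies are empty, so the corollary holds in that case too.

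\section{Augmented base loci via Serre vanishing}\label{sec-plus}

We begin with two lemmas. The first solves a linear system over a polynomial ring up to an order much higher than the order of the solution. It matters that the range of $R$ in the statement does not depend on the system.

\begin{lemma}\label{lem-pigeon}
Let $U\neq0$ and $Q$ be finite-dimensional vector spaces with $\dim U\geq2\dim Q$. Let $T=(T_1,\dots,T_c)$ be $c\geq1$ variables, and let $\Phi:U[T]\to Q[T]$ be $\C[T]$-linear. Given integers $k\geq2$ and $R_0\geq1$, there are $R=k^iR_0$ with $0\leq i<k^c$ and $F\in U[T]$ such that:
\begin{enumerate}
\item $F$ has degree $<kR$ in each variable, and has a nonzero term of total degree $<cR$;
\item $\Phi(F)\in(T_1^{kR},\dots,T_c^{kR})\,Q[T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_R\subseteq U[T]$ consist of the polynomials of degree $<R$ in each variable, and put
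$$
K_R:=\{F\in U_R\mid\Phi(F)\in(T_1^R,\dots,T_c^R)\,Q[T]\}.
$$
This subspace is cut out by $R^c\dim Q$ equations. So the ratio $\theta_R:=\dim K_R/\dim U_R$ lies in $[\frac12,1]$.

Write $F\in K_{kR}$ as $\sum_\alpha T^{R\alpha}F_\alpha$, with $\alpha\in\{0,\dots,k-1\}^c$ and $F_\alpha\in U_R$. Suppose that $F_{\alpha'}=0$ for all $\alpha'$ lexicographically smaller than $\alpha$. For $\gamma\in\{0,\dots,R-1\}^c$, the coefficient of $T^\gamma$ in $\Phi(F_\alpha)$ then equals that of $T^{R\alpha+\gamma}$ in $\Phi(F)$, which is zero. Hence $F_\alpha\in K_R$. Thus $K_{kR}$ has a filtration with $k^c$ successive quotients, each embedded in $K_R$ by a map $F\mapsto F_\alpha$.

Any $F\in K_{kR}$ with $F_0\neq0$ satisfies (1) and (2). If there is none, the quotient for $\alpha=0$ vanishes, so $\theta_{kR}\leq(1-k^{-c})\theta_R$. This cannot happen for all $k^c$ values of $R$ in the statement, because $(1-k^{-c})^{k^c}<\frac12$.
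\end{proof}

The second lemma divides a section by a hypersurface along a subscheme, while keeping most of its vanishing along a given ideal $\fa$.

\begin{lemma}\label{lem-divide}
Let $\fa,\fy$ be ideal sheaves, $p\geq1$ an integer, and $\FF_j:=\fa^{pj}/\fa^{pj}\fy^j$ for $j\geq1$. Let $B,P$ be $\Z$-divisors, and let $\beta\in H^0(B)$ be a nonzerodivisor on $\OO_X/(\fa+\fy)$ and on every $\FF_j$. Suppose that $f\in H^0(P)$ lies both in $\fa$ and in $(\beta)+\fy$. Then the class of $f^{(p+1)j}$ is $\beta^{pj}$ times a global section of $\FF_j\big(j((p+1)P-pB)\big)$.
\end{lemma}

\begin{proof}
Locally $f\equiv\beta a\pmod\fy$ for some function $a$. Then $\beta a\in\fa+\fy$, so $a\in\fa+\fy$, and we may take $a\in\fa$. Thus $f=\beta a+y$ with $a\in\fa$ and $y\in\fa\cap\fy$. Each term in the binomial expansion of $(\beta a+y)^{(p+1)j}$ has at least $pj$ factors $\beta a$ or at least $j$ factors $y$. Therefore
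$$
f^{(p+1)j}\in\beta^{pj}\fa^{pj}+\fa^{pj}\fy^j.
$$
So the quotient by $\beta^{pj}$ exists locally in $\FF_j$. It is unique, hence global.
\end{proof}

Write $h^0(X|V,mL)$ for the rank of the restriction map $H^0(mL)\to H^0(V,\OO_V(mL))$. The next statement is due to Ein--Lazarsfeld--Musta\c{t}\u{a}--Nakamaye--Popa (\cite[Theorem 5.7]{ELMNP}). We deduce it from the two lemmas.

\begin{theorem}\label{thm-key}
Let $D$ be a divisor, $V$ an irreducible component of $\bp(D)$ of dimension $d$, and $v>0$. If the class of a $\Q$-divisor $L$ is close enough to that of $D$, then $h^0(X|V,mL)<vm^d$ for sufficiently divisible $m$.
\end{theorem}

The idea is as follows. If there are many sections on $V$, Lemma \ref{lem-pigeon} gives one that has small order along $V$, yet is divisible by a hypersurface of large degree on a thick neighborhood of $V$. We divide by Lemma \ref{lem-divide}, lift the quotient to $X$, and remove the remaining vanishing by differentiation. The result is a section that does not vanish on $V$, of a divisor less positive than a multiple of $D$.

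\begin{proof}
If $V=X$, then $D$ is not big and the assertion follows from (V). So let $c:=n-d\geq1$.

\smallskip
\noindent\emph{Step 1. Choices independent of $L$.}
We may replace $D$ by a positive integer multiple, rescaling $L$ and $v$. So assume that $\bp(D)=\Bs|G|$ for a $\Z$-divisor $G$ with $D-G$ ample. Let $\fb$ be the base ideal of $|G|$. As $V$ is a component of its zero set, there is $q\geq1$ with $\II_V^q\subseteq\fb$ at the generic point of $V$.

Take a very ample $H$ as in Lemma \ref{lem-diff}, for a flag centered at a point of $V$. Take it so large that $H-2D$ and $H+G$ are ample, and that $(\fb:\II_V^q)(H)$ and $\II_V(H)$ are globally generated. General sections of these two sheaves and of $\OO_X(H)$ give $w,y_1,\dots,y_c,z_0,\dots,z_d\in H^0(H)$ with the following properties.
\begin{itemize}
\item We have $w|_V\neq0$, and each $wy_i^q$ lies in $\fb$.
\item The $y_i$ generate the maximal ideal of $\OO_{X,V}$, and their common zero set $Z\supseteq V$ has pure dimension $d$.
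\item The $z_i$ have no common zero on $Z$, and $z_0$ vanishes on no component of $Z$.
\end{itemize}
Since the $y_i$ and $z_i$ have no common zero, $\bigoplus_mH^0(mH)$ is a finite graded module over $\C[y,z]$. Put $T_i:=y_i/z_0$ for $1\leq i\leq c$, and $\zeta_i:=z_i/z_0$ for $1\leq i\leq d$. Dehomogenizing a set of generators, we get regular functions $\varphi_1,\dots,\varphi_\ell$ on $\{z_0\neq0\}$ such that every $s\in H^0(mH)$ has an expression
\begin{equation}\label{eq-expand}
s/z_0^m=\sum_{l=1}^\ell P_l(T,\zeta)\,\varphi_l,\qquad\deg P_l\leq m.
\end{equation}

Choose an integer $p\geq\max\{2,\,2^{d+1}\ell/v\}$. Then choose an integer $N\geq(p+1)c$ such that
$$
A:=N(D-G)-\big((p+1)c+2\big)H
$$
is ample. Finally, put
$$
k:=qN,\qquad\kappa:=\big((p+1)cq+2\big)k^{k^c},\qquad\delta:=\frac1{p\kappa}.
$$

Let $L$ be any $\Q$-divisor with $D+\delta H-L$ ample; this condition defines a neighborhood of the class of $D$. As $\delta\leq\frac12$ and $H-2D$ is ample, $H-L$ is ample. Let $m$ be a positive multiple of $p\kappa$ such that $m(H-L)$ is a very ample $\Z$-divisor. We assume that $h^0(X|V,mL)\geq vm^d$ and derive a contradiction.

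\smallskip
\noindent\emph{Step 2. A section of small order along $V$.}
Choose a subspace $U\subseteq H^0(mL)$ of dimension at least $vm^d$ on which restriction to $V$ is injective. Choose $\sigma\in H^0(m(H-L))$ vanishing on no component of $Z$. Let $\fa$ be the base ideal of $|mL|$, and let $\fy_r$ be the ideal sheaf generated by $y_1^r,\dots,y_c^r$.

Let $\beta$ be a very general form of degree $b:=2m/p\leq m$ in $z_0,\dots,z_d$. These forms have no base point on $Z$, so $\beta$ avoids the associated points of any prescribed countable family of coherent sheaves supported on $Z$. In particular, it satisfies the hypothesis of Lemma \ref{lem-divide} for $\fa$, $p$ and every $\fy_r$. Also, $\beta$ vanishes on no component of $Z$ or of $Z\cap\{\sigma z_0=0\}$. By (U), it follows that
\begin{equation}\label{eq-nzd}
\sigma z_0\text{ is a nonzerodivisor modulo }(\beta)+\fy_r\text{ for every }r\geq1.
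\end{equation}

Let $Q$ be the direct sum of $\ell$ copies of $\C[\zeta]_{\leq m}/\beta(1,\zeta)\,\C[\zeta]_{\leq m-b}$. If $d=0$, then $Q=0$. Otherwise, counting the monomials of degree in $(m-b,m]$ gives
$$
\dim Q\leq\ell b(m+1)^{d-1}\leq2^d\ell m^d/p\leq\tfrac12\dim U.
$$
For each $u$ in a basis of $U$, fix an expression \eqref{eq-expand} for $s=\sigma u$, and send $u$ to the class of $(P_1,\dots,P_\ell)$ in $Q[T]$. This defines a $\C[T]$-linear map $\Phi:U[T]\to Q[T]$. Lemma \ref{lem-pigeon}, with $R_0:=m/\kappa$, provides $R$ and $F=\sum_\alpha u_\alpha T^\alpha$. Put $\rho:=NR$ and $r:=q\rho=kR$. Since $R_0\leq R$ and $\rho\leq k^{k^c}R_0$, we have
\begin{equation}\label{eq-scales}
pm\delta\leq R\qquad\text{and}\qquad\big((p+1)cq+2\big)\rho\leq m.
\end{equation}

Consider the section
$$
f:=\sum_\alpha u_\alpha\,y^\alpha z_0^{cr-|\alpha|}\in H^0(mL+crH).
$$
It lies in $\fa$, as each $u_\alpha$ does. By Lemma \ref{lem-pigeon}(2), it lies in $(\beta)+\fy_r$ on $\{\sigma z_0\neq0\}$, hence everywhere by \eqref{eq-nzd}. In $\OO_{X,V}$, the $y_i$ are regular parameters, while $z_0$ and the nonzero $u_\alpha$ are units. So Lemma \ref{lem-pigeon}(1) gives
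$$
\ord_Vf=\min\{|\alpha|:u_\alpha\neq0\}<cR.
$$

\smallskip
\noindent\emph{Step 3. Division and lifting.}
Put
$$
\fc:=\fa^p\fb^\rho,\qquad M:=pmL+\rho G+H.
$$
Apply Lemma \ref{lem-divide} to $f$, with $\fy=\fy_r$ and $B=bH$. Since $w^\rho\fy_r\subseteq\fb^\rho$, multiplication by $w^{\rho j}$ carries $\fa^{pj}\fy_r^j$ into $\fc^j$. Hence $w^{\rho j}f^{(p+1)j}/\beta^{pj}$ is a global section of $(\OO_X/\fc^j)(jM')$, where
$$
M':=(p+1)(mL+crH)-2mH+\rho H.
$$
By \eqref{eq-scales}, the difference
$$
M-M'=m(H-L)+\rho(H+G)+\Big(m+1-\big((p+1)cq+2\big)\rho\Big)H
$$
is ample. Take $j\gg0$, and multiply our section by a section of $j(M-M')$ that is nonzero on $V$. As $\fc(M-H)$ is globally generated, (S) lifts the product to some $g\in H^0(jM)$.

In $\OO_{X,V}$, the section $g$ is congruent modulo $\fc^j$ to a unit times $f^{(p+1)j}$. Elements of $\fc^j$ have order at least $\rho j\geq(p+1)cRj$ along $V$, and $f^{(p+1)j}$ has smaller order. Therefore $g\neq0$ and
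$$
\ord_Vg<(p+1)cRj.
$$

\smallskip
\noindent\emph{Step 4. The contradiction.}
Put $M'':=M+(p+1)cRH$. Apply Lemma \ref{lem-diff}(2) to $g$ a total of $\ord_Vg$ times, and multiply by a suitable power of $h_0$. We obtain a section of $jM''$ that is nonzero on $V$. Thus $V\not\subseteq\SB(M'')$. On the other hand,
$$
(pm+\rho)D-M''=RA+pm(D+\delta H-L)+(2R-1-pm\delta)H
$$
is ample by \eqref{eq-scales}. The definition of $\bp(D)$ now gives $V\subseteq\bp(D)\subseteq\SB(M'')$, a contradiction.
\end{proof}

We can now prove Theorem \ref{C}, again for one arbitrary flag.

\begin{theorem}\label{thm-plus}
Let $D$ be pseudoeffective and let $Y_\bullet$ be centered at $x$. Then $x\notin\bp(D)$ if and only if $\blacktriangle_\lambda\subseteq\oklim(D)$ for some $\lambda>0$.
\end{theorem}

\begin{proof}
Suppose that $x\notin\bp(D)$, and take $H$ and the $h_i$ from Lemma \ref{lem-diff}. There are a $\Q$-divisor $G$ with $x\notin\SB(G)$ and a number $\lambda>0$ with $D-G-\lambda H$ ample. So some $E\in|D-\lambda H|_\R$ misses $x$. The values of the divisors $E+\lambda\dv(h_i)\in|D|_\R$ are the vertices of $\blacktriangle_\lambda$. Hence $\blacktriangle_\lambda\subseteq\oklim(D)$.

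Conversely, suppose that $\blacktriangle_\lambda\subseteq\oklim(D)$ and that $x$ lies on a component $V$ of $\bp(D)$, of dimension $d$. Let $L$ be any $\Q$-divisor with $L-D$ ample. For sufficiently divisible $m$ and $k=\lfloor\lambda m\rfloor$, Corollary \ref{cor-jets} gives
$$
h^0(X|V,mL)\geq\dim\OO_{V,x}/\fm_x^{k+1}\geq\binom{k+d}{d}\geq\frac{\lambda^d}{d!}\,m^d.
$$
The middle inequality holds because the graded ring of $\OO_{V,x}$ has dimension $d$, and so contains $d$ algebraically independent linear forms. Since $L$ can be taken arbitrarily close to $D$, this contradicts Theorem \ref{thm-key}.
\end{proof}

Corollary \ref{D} follows in the same way as Corollary \ref{B}.

\section{Bounds for moving Seshadri constants via jets}\label{sec-ses}

It remains to prove Theorem \ref{E}.

\begin{theorem}\label{thm-ses}
Let $D$ be pseudoeffective and let $Y_\bullet$ be centered at $x$. Then
$$
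\lambda_{\min}(D;x,Y_\bullet)\leq\eps(\|D\|;x)\leq\lambda_n(D;x,Y_\bullet).
$$
\end{theorem}

\begin{proof}
\emph{The lower bound.} We may assume that $\lambda:=\lambda_{\min}(D;x,Y_\bullet)$ is positive. By convexity $\blacktriangle_\lambda\subseteq\oklim(D)$, so $x\notin\bp(D)$ by Theorem \ref{thm-plus}. Write $D=A+E$, with $A$ ample and $E$ effective and missing $x$. Given $\eta>0$, choose a $\Q$-divisor $L$ such that $L-D$ and $A':=D+\eta A-L$ are ample.

For sufficiently divisible $m$, the divisor $mL$ separates $\lfloor\lambda m\rfloor$-jets at $x$, by Corollary \ref{cor-jets}. Resolve its base ideal by a sequence $\pi:\widetilde X\to X$ of blow-ups with smooth centers away from $x$. Write $\pi^*(mL)=P+F$, with $P$ the free part and $F$ the fixed part. Then $P$ separates the same jets at $\tilde x$, so $\eps(P;\tilde x)\geq\lfloor\lambda m\rfloor$. Choose an effective $\pi$-exceptional divisor $F'$ with $\pi^*A'-F'$ ample. In the decomposition
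$$
(1+\eta)\pi^*D=\Big(\tfrac1mP+\pi^*A'-F'\Big)+\Big(\tfrac1mF+F'+\eta\,\pi^*E\Big),
$$
the first summand is ample, and the second is effective and misses $\tilde x$. Hence $(1+\eta)\,\eps(\|D\|;x)\geq\lfloor\lambda m\rfloor/m$. Let $m\to\infty$, and then $\eta\to0$.

\smallskip
\emph{The upper bound.} We may assume that $x\notin\bp(D)$, so that $0\in\oklim(D)$. Take a decomposition $\pi^*D=A+E$ as in Subsection \ref{sub-ses}, and let $C$ be the strict transform of $Y_{n-1}$. As $C$ is smooth at $\tilde x$, we have $\eps(A;\tilde x)\leq A\cdot C$. It therefore suffices to show that $\lambda_n(D;x,Y_\bullet)\geq\mu$ whenever $0<\mu<A\cdot C$.

Choose an ample $\Q$-divisor $A_1$ with $A-A_1$ ample and $A_1\cdot C>\mu$. For large and divisible $m$, Riemann--Roch gives a nonzero section of $\OO_C(mA_1)$ of order at least $\mu m$ at $\tilde x$. By Serre vanishing it extends to a section $s$ on $\widetilde X$. Take $E_1\in|A-A_1|_\R$ missing $\tilde x$. Then $\pi_*\big(\frac1m\dv(s)+E_1+E\big)$ belongs to $|D|_\R$, and its value is $\mu'\ee_n$ with $\mu'\geq\mu$.
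\end{proof}

\end{document}
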